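\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Nf}{N_{\mathrm{flat}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Leafwise Intersections on Stable Hypersurfaces]{Fragility of
Leafwise Intersections\\ on Stable Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that stability does not guarantee the existence of leafwise
intersections for Hofer-small Hamiltonian diffeomorphisms. We construct
a hypersurface in a closed symplectic six-manifold, diffeomorphic to a
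torus and stabilized by a closed one-form, and a sequence of Hamiltonians
converging uniformly to zero whose time-one maps have no leafwise
intersections on it. Similar stable coisotropic tori exist in closed
$2n$-manifolds in every codimension from $1$ to $n-2$. This disproves,
for closed ambient manifolds, the conjecture of Ginzburg and G\"urel
that leafwise intersections persist whenever the characteristic
foliation is totally geodesic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $M$ be a closed coisotropic submanifold of a symplectic manifold
$(W,\sigma)$ and let $\varphi$ be a Hamiltonian diffeomorphism. A point
$z\in M$ is a \emph{leafwise intersection} if $\varphi(z)$ belongs to the
leaf of the characteristic foliation through $z$. A basic problem of
coisotropic rigidity is to find the hypotheses on $M$ under which such
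points exist for every $\varphi$ of sufficiently small Hofer norm. We
prove that stability, the most natural candidate, is not enough, even
for hypersurfaces.

When $\varphi$ is small in a stronger sense, no hypothesis is needed. This
was shown by Moser and Banyaga, \cite{Mo,Ba}, for $C^1$-small maps and by
Ziltener, \cite{Zi2}, for $C^0$-small isotopies. For the Hofer norm, the
first existence theorem is due to Hofer, \cite{Ho} (see also \cite{EH}),
and concerns hypersurfaces of restricted contact type in $\R^{2n}$. It has
been carried over to other ambient manifolds and to higher codimension
under variants of the same condition; see, e.g., \cite{AF,Gi,Gu,Ka2,Me}.
Ziltener, \cite{Zi1}, treated the case where the characteristic foliation
is a fibration. Kang, \cite{Ka1,Ka2}, allowed $M$ to have unrestricted
contact type, but required the Hamiltonian vector field to be supported
in a standard neighborhood of $M$.

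Some hypothesis is certainly necessary. Building on \cite[Example
7.2]{Gi}, Ginzburg and G\"urel, \cite{GG}, found a closed hypersurface in
$\R^{2n}$ on which a sequence of maps with Hofer norms tending to zero has
no leafwise intersections. Their hypersurface contains symplectic plugs,
and they showed that the plugs make it unstable. They asked whether
leafwise intersections persist on stable hypersurfaces in $\R^{2n}$ and
conjectured, \cite[Sect.\ 1.1]{GG}, that the correct general hypothesis
is that the characteristic foliation be totally geodesic for some
metric. The conjecture was motivated by the work of Usher, \cite{Us1}.
He proved that this property follows from stability, is equivalent to
stability for hypersurfaces, and, under certain topological assumptions
on $M$, implies that $M$ has positive displacement energy in any closed
symplectic manifold.

We show that the conjecture fails in closed symplectic manifolds. Our
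hypersurface is stable in a particularly strong way, since its
characteristic flow has a global cross-section. It is a torus, and it
satisfies all of Usher's topological assumptions. Thus the hypotheses
that force $M$ to meet $\varphi(M)$ do not force any leaf to meet its own
image. Some control of the ambient manifold, such as compactness, is
needed for the question to be meaningful: in manifolds which are not
geometrically bounded, even a closed Lagrangian submanifold can have zero
displacement energy, by an example of Sikorav, \cite[Sect.\ 4]{Ch}.

The construction uses an irrational symplectic form. It does not settle
the case $W=\R^{2n}$, which remains open.

\subsection{Main results}

All objects are $C^\infty$-smooth unless stated otherwise. The Hamiltonian
vector field of $F$ is defined by $i_{\xi_F}\sigma=-dF$, and $\varphi_F$
is the time-one map of a Hamiltonian $F\colon[0,1]\times W\to\R$. The
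Hofer norm of $\varphi_F$ is at most $2\|F\|_{C^0}$. Following
\cite{HZ,Bo}, we call a coisotropic submanifold $M\subset W^{2n}$ of
codimension $d$ \emph{stable} if it carries one-forms
$\alpha_1,\dots,\alpha_d$ such that $\ker(\sigma|_M)\subset\ker d\alpha_i$
for all $i$ and $\alpha_1\wedge\dots\wedge\alpha_d\wedge\sigma^{n-d}$
vanishes nowhere on $M$.

\begin{Theorem}
\label{thm:main}
There exist a closed symplectic six-manifold $W$, a hypersurface
$M\subset W$ diffeomorphic to $\T^5$, and Hamiltonians $F_k$ on $W$ with
$\|F_k\|_{C^0}\to0$, such that
\begin{itemize}
\item[\rm(i)] $M$ carries a closed one-form which vanishes on no
characteristic direction; in particular, $M$ is stable;
\item[\rm(ii)] none of the maps $\varphi_{F_k}$ has a leafwise
intersection on $M$.
\end{itemize}
\end{Theorem}

Taking products, we obtain examples in other dimensions and codimensions.

\begin{Theorem}
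\label{thm:coiso}
Let $1\le d\le n-2$. There exist a closed symplectic $2n$-manifold, a
stable coisotropic torus of codimension $d$ in it, and a sequence of
Hamiltonians converging uniformly to zero whose time-one maps have no
leafwise intersections on this torus. The characteristic foliation of
the torus is totally geodesic for some Riemannian metric.
\end{Theorem}

\begin{Remark}
Unlike the Hamiltonians of \cite{GG}, ours depend on time. By \cite{Zi2},
the isotopies they generate cannot $C^0$-converge to the constant isotopy.
\end{Remark}

\subsection{Outline of the proofs}

We take the following scheme from \cite{GG}. For each $k$, one finds a
hypersurface $M_k$ and a small Hamiltonian without leafwise intersections
on it. One then shows that all $M_k$ are Hamiltonian diffeomorphic and
conjugates the maps. In \cite{GG}, leafwise intersections are destroyed
by cutting the leaves with plugs as in \cite{Ci}. Such a plug has two
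mirror-symmetric halves. Each half twists the nearby characteristics by
an unbounded amount, and the two twists cancel. This very symmetry is
what rules out stability.

We use only one half of a plug, and call it a \emph{trap}. A trap is
compatible with stability. It cuts all characteristics on one level of a
first integral $x$. However, its twist is no longer compensated, and
tends to create infinitely many leafwise intersections on the nearby
levels. Three further ingredients prevent this.

First, we multiply a four-manifold $X$ by a torus $\T^2$ with coordinates
$(u,v)$ and twist the symplectic form, in the spirit of Zehnder's example,
\cite{Ze}. A characteristic which goes around the hypersurface then
changes $u$ by an irrational rotation. Our maps preserve $u$, and so only
the arcs that do not go around are relevant.

Second, we attach to a flat torus $\T^3\subset X$ two thin handles along
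Lagrangian disks; cf.\ \cite{We}. Passing through the handles performs two
opposite Dehn twists of a cross-section. After a small Hamiltonian shear,
the product of these twists has no fixed points. In this way all leafwise
intersections are pushed into the handles. (This step was suggested by
Seidel's exact sequence, \cite{Se}, although we use no Floer theory.)

Third, and this is the heart of the proof, we put the map in a normal form
near the remaining intersections. In the limit of infinitely thin
handles these become transverse intersections of Lagrangian submanifolds.
They can be moved to the centers of the disks at arbitrarily small cost.
Using the extra variable $u$, we then make the map reverse the angular
momentum near these points, whatever the sign of the intersection. As a
result, the equation $x(\varphi(z))=x(z)$ holds there only on the
level of $x$ which contains the disk. This is the level cut by a trap,
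and the twist on the nearby levels does no harm.

In Section \ref{sec:hyp} we construct the hypersurfaces, state
Proposition \ref{prop:maps}, which provides the maps, and deduce the
theorems. The proposition is proved in Section \ref{sec:maps}.

\section{Handles and traps}
\label{sec:hyp}

Throughout, $\zeta\colon\R\to[0,1]$ is a cut-off function supported in
$(-1,1)$ and equal to $1$ on $[-1/2,1/2]$.

\subsection{The ambient manifold}

Consider the torus $\T^4$ with coordinates
$$
t\in\R/20\Z,\qquad y\in\R/10\Z,\qquad \theta,x\in\R/2\pi\Z
$$
and the form $dx\wedge d\theta+dy\wedge dt$. Let $C=\{|y|<1\}\subset\T^4$,
and set $x_+=0$ and $x_-=\pi$. We equip $T^*\R^2$ with the form
$dp\wedge dq$ and write $q\wedge p=q_1p_2-q_2p_1$. Passing to polar
coordinates, one sees that for either sign the formulas
\begin{equation}
\label{eq:polar}
y=\pm(2-|q|),\qquad t=\pm\frac{q\cdot p}{|q|},\qquad \theta=\arg q,\qquad
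x=x_\pm+q\wedge p
\end{equation}
define a local symplectomorphism from $\{q\ne0\}$ to $\T^4$. Fix a function
$b(t)$ supported in $(10,11)$ with $\int b\,dt=1$.

\begin{Lemma}
\label{lemma:X}
For some $a\in(0,1/10)$ there is a closed symplectic four-manifold
$(X,\sigma_X)$ containing $C$ and two disjoint symplectic copies $U_\pm$ of
$\{|q|<3,\ |p|<a\}$ such that $U_\pm\cap C=\{|q|>1\}\subset U_\pm$, with
the coordinates related by \eqref{eq:polar}. Moreover, $X$ carries a closed
one-form $\beta$ equal to $b(t)\,dt$ on $C$ and to zero on $U_\pm$.
\end{Lemma}

\begin{proof}
Take the K\"ahler surface obtained by blowing up the base points of a
generic pencil of plane cubics, and scale the form so that the fibers of
the resulting Lefschetz fibration have area $4\pi^2$. An embedded path from
a critical value to a regular value determines a Lagrangian thimble, whose
boundary is a non-separating circle in a regular fiber $S$. By Moser's
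theorem we can identify $S$ with the torus with coordinates $(\theta,x)$ so
that this circle becomes $\{x=x_\pm\}$.

Extend the path slightly past its regular end. Over a short arc $I$ around
that end, symplectic parallel transport identifies the total space with
$S\times I$, the form being pulled back from $S$. By the coisotropic
neighborhood theorem, \cite{Got}, this extends to an identification of a
neighborhood of $S$ with the symplectic product of $S$ and a small disk.
In this neighborhood the thimble is the product of $\{x=x_\pm\}$ and a
radius.

Let $X$ be the symplectic sum, \cite{Gom}, of $\T^4$ with two copies of this
surface, one for each sign, along the tori $\{t=0,\ y=\pm2\}$. For the
gluing map we take the product of the identity of $S$ and the
area-preserving inversion of a small punctured disk, which sends radii to
radii. We rotate it so that the thimble is continued in $\T^4$ by the
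cylinder $\{t=0,\ x=x_\pm\}$ in the direction of $y=0$. Extending this
cylinder up to $y=\mp3/2$, we get two disjoint embedded Lagrangian disks.

Parametrize each disk by $\{|q|\le7/2\}$ so that $y=\pm(2-|q|)$ and
$\theta=\arg q$ for $|q|\ge1/2$. The relative Lagrangian neighborhood
theorem gives a Weinstein chart which agrees with \eqref{eq:polar} for
$|q|\ge3/4$, and we let $U_\pm$ be a thin part of this chart. Finally,
$b(t)\,dt$ vanishes near $t=0$, and hence extends by zero to $X$.
\end{proof}

Set
$$
X_0=C\cup U_+\cup U_-,\qquad X_1=X_0\setminus\big(C\cap\{7\le t\le13\}\big).
$$
On $X_1\cap C$ we regard $t$ as a number in $(-7,7)$. By
\eqref{eq:polar}, $x$ extends to a smooth function $X_0\to\R/2\pi\Z$. It
generates a circle action, which is free away from the centers $q=p=0$
of $U_\pm$.

Let $\T^2$ have coordinates $u,v\in\R/2\pi\Z$, and set
$$
W=X\times\T^2,\qquad \sigma=\sigma_X+dv\wedge(du-\beta).
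$$
This form is closed and $\sigma^3=3\,\sigma_X^2\wedge dv\wedge du\neq0$. Over
$X_1$ it is the product form. If a Hamiltonian $H$ is independent of $v$,
and $\p_uH=0$ over $\supp\beta$, then
\begin{equation}
\label{eq:xi}
\xi_H=\xi_H^X+\beta(\xi_H^X)\,\p_u-(\p_uH)\,\p_v,
\end{equation}
where $\xi^X_H$ is the Hamiltonian vector field of $H(\cdot,u)$ on $X$.
Applying this to functions on $X$, we see that every Hamiltonian
diffeomorphism of $X$ is covered by one of $W$. We also see that, for a
hypersurface $N\subset X$, the characteristics of $N\times\T^2$ are the
lifts of the characteristics of $N$ along which
\begin{equation}
\label{eq:lift}
dv=0\quad\text{and}\quad du=\beta .
\end{equation}

\subsection{The hypersurfaces}

We start with the torus $\Nf=\{y=0\}\subset C$, whose characteristics are
the $t$-lines, and modify it in three disjoint ranges of $t$. Let
$0<\delta_0<\min\{a,1/64\}$ be a constant, to be fixed in Lemma
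\ref{lemma:equiv}.

\smallskip\noindent\emph{Handles.}
Fix a function $h\colon[0,\infty)\to\R$ with $h(0)<0$, $h'>0$ on $[0,1)$ and
$h=1$ on $[1,\infty)$. For $0<\delta\le\delta_0$, set
$$
G_\delta(q,p)=4h\big(|p|^2/\delta^2\big)-|q|^2 .
$$
Zero is a regular value of $G_\delta$. We replace $\Nf\cap U_\pm=\{|q|=2\}$
by $\{G_\delta=0\}$. This changes nothing where $|p|\ge\delta$. The part
where $|p|\le\delta$ is called a \emph{handle}. It lies in $\{|q|\le2\}$,
and $p\neq0$ on it.

\smallskip\noindent\emph{Traps.}
Let $g(s,w)$ be the unique real root $y$ of the equation $y^3+s^2y=w$. The
function $g$ is continuous, smooth away from the origin, and
$|g|\le|w|^{1/3}$. By a \emph{trap cut-off} we mean a function
$\chi\colon\R^2\to[0,1]$ equal to $1$ near the origin and supported in the
disk of radius $\delta_0$. Near each of the two circles
$$
\gamma_\pm=\{t=5,\ y=0,\ x=x_\pm\}
$$
we replace $\Nf$ by the graph $y=(\chi g)(t-5,\,x-x_\pm)$. This graph is a
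smooth hypersurface, because near $\gamma_\pm$ it is the regular zero level
of
\begin{equation}
\label{eq:P}
P=y^3+(t-5)^2y-(x-x_\pm).
\end{equation}

\smallskip\noindent\emph{Correction.}
Given a function $c(t,x)$ supported in $8<t<9$ with $|c|\le1/4$, we replace
$\Nf$ in this range of $t$ by the graph $y=c(t,x)$.

\smallskip
Denote the resulting closed hypersurface by $N(\delta,\chi,c)\subset X_0$. We
also allow $\chi=0$, meaning that there are no traps, and we write
$N_\delta=N(\delta,0,0)$. All these hypersurfaces are invariant under the
circle action, which is free on them. Hence \emph{$x$ is constant along
their characteristics}.

\begin{Lemma}
\label{lemma:dyn}
The hypersurface $N=N(\delta,\chi,c)$ has the following properties.
\begin{itemize}
\item[\rm(N1)] There is a smooth invariant function
$\hat t\colon N\to\R/20\Z$, equal to $t$ outside the handles and with
$|\hat t|\le\delta$ on the handles, and a nowhere vanishing characteristic
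vector field $Z$, such that $d\hat t(Z)>0$ everywhere, except on
$\gamma_\pm$ when there are traps.
\item[\rm(N2)] When there are traps, $N\cap\{\hat t=5,\ x=x_\pm\}=\gamma_\pm$,
and both circles are closed characteristics with $d\theta(Z)<0$.
\item[\rm(N3)] Along a characteristic running from $t=-1/2$ to $t=1/2$, the
angle $\theta$ changes, modulo $2\pi$, by $\tau(x)$, where $\tau$ is
continuous and
$$
\tau(x_\pm)=\pi,\qquad \tau\big([0,\pi]\big)\subset[0,\pi],\qquad
\tau\big([\pi,2\pi]\big)\subset[\pi,2\pi].
$$
\end{itemize}
\end{Lemma}

\begin{proof}
On a smooth graph $y=e(t,x)$, the Hamiltonian vector field of $y-e$ has
$\dot t=1$. The Hamiltonian vector field of \eqref{eq:P} has
$$
\dot t=3y^2+(t-5)^2,\qquad \dot y=-2(t-5)y,\qquad\dot\theta=-1,\qquad \dot x=0.
$$
This proves (N2), and (N1) away from the handles. The flow of $G_\delta$ is
given by
\begin{equation}
\label{eq:flow}
\dot q=\mu p,\qquad \dot p=2q,\qquad\text{where }
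\mu=8\delta^{-2}h'\big(|p|^2/\delta^2\big)\ge0.
\end{equation}
The derivative of $q\cdot p$ along this flow is $\mu|p|^2+2|q|^2$, which is
positive on $\{G_\delta=0\}$. On $N\cap U_\pm$ we therefore set
$\hat t=\pm q\cdot p/2$ and direct $Z$ along $\pm\xi_{G_\delta}$. Since
$\hat t=t$ where $|q|=2$, this proves (N1).

A characteristic which misses the handles has $x\ne x_\pm$ and does not change
$\theta$. Otherwise it passes through one handle, and only once, since $|p|^2$
is convex along \eqref{eq:flow}. Let $(q^0,p^0)$ and $(q^1,p^1)$ be the
entrance and exit points for the flow \eqref{eq:flow}. The coefficients in
\eqref{eq:flow} are non-negative, so $q^1$ is a linear combination of $q^0$
and $p^0$ with non-negative coefficients. Thus $\arg q^1-\arg q^0$ lies in
$[0,\pi)$ if $q\wedge p>0$ and in $(-\pi,0]$ if $q\wedge p<0$. If
$q\wedge p=0$, the motion takes place on a line, $p$ does not vanish, and
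$q\cdot p$ changes sign. Then $q^1=-q^0$.

In $U_+$ we have $x=q\wedge p$ and the flow runs in the direction of
increasing $\hat t$. In $U_-$ we have $x=\pi+q\wedge p$ and it runs in the
opposite direction. In both cases the change of $\theta$ lies in $[0,\pi)$
when $0<x<\pi$ and in $(-\pi,0]$ when $\pi<x<2\pi$. This gives (N3).
\end{proof}

It follows from (N3) that for $0<\lambda<1$ and all $x$
\begin{equation}
\label{eq:free}
0<\tau(x)+\lambda\sin x<2\pi .
\end{equation}

\begin{Lemma}
\label{lemma:stable}
The hypersurface $N=N(\delta,\chi,c)$ is diffeomorphic to $\T^3$ and carries
a closed one-form $\alpha$ with $\alpha(Z)>0$.
\end{Lemma}

\begin{proof}
By (N1) and (N3), $N_\delta$ is equivariantly diffeomorphic to the mapping
torus of $(\theta,x)\mapsto(\theta+\tau(x),x)$. As $\tau$ is a continuous
real-valued function on the circle, $N_\delta$ is a trivial circle bundle over
a two-torus. Projecting the traps and the correction along $y$ gives an
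equivariant homeomorphism $N\to N_\delta$. Hence $N$ is a trivial circle
bundle over a two-torus as well, and there is a smooth equivariant map
$\hat\theta\colon N\to\R/2\pi\Z$.

The function $d\hat t(Z)$ is non-negative. It can vanish only on the circles
$\gamma_\pm$, where $d\hat\theta(Z)<0$ by (N2). Thus
$\alpha=d\hat t-\nu\,d\hat\theta$ is as required for small $\nu>0$.
\end{proof}

Here it is important that $\gamma_+$ and $\gamma_-$ run in the same direction.
In the plug of \cite{GG}, the two closed characteristics run in opposite
directions.

The next lemma shows that the handles and the traps can be made arbitrarily
thin, at the expense of changing $c$.

\begin{Lemma}
\label{lemma:equiv}
If $\delta_0$ is sufficiently small, then for any $\delta\in(0,\delta_0]$ and
any trap cut-offs $\chi_0$ and $\chi$, there is a correction $c$ such that
$N(\delta,\chi,c)$ is the image of $N(\delta_0,\chi_0,0)$ under a Hamiltonian
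diffeomorphism of $X$.
\end{Lemma}

\begin{proof}
Consider a smooth family of closed hypersurfaces, given locally as regular
levels $\{G_s=0\}$, and a smooth family of functions $K_s$ on them with
\begin{equation}
\label{eq:transport}
dK_s(\xi_{G_s})=\p_sG_s .
\end{equation}
This condition does not depend on the choice of $G_s$. It says that the
Hamiltonian flow of any smooth extension of $K_s$ to $X$ carries the
hypersurfaces to one another. For graphs $y=e_s(t,x)$ and $K_s=K_s(t,x)$, it
reads $\p_tK_s=-\p_se_s$. Fix a function $\varrho$ on $[0,9]$ equal to $1$
near $[0,8]$ and to $0$ near $9$.

We first vary $\delta$, keeping $\chi_0$. On the part $|\hat t|\le1/2$, we
solve \eqref{eq:transport}, with $s=\delta$, by integrating along the
characteristics, starting from $K_\delta=0$ at $t=-1/2$. This is possible by
(N1). The solution is invariant under the circle action, so near $t=1/2$ it is
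a function $k_\delta(x)$. These functions are bounded independently of
$\delta$. Indeed, the substitution $p=\delta p'$ takes $G_\delta$ to $G_1$
and turns \eqref{eq:transport} into the same equation for $\delta=1$, with
both sides multiplied by $1/\delta$. Extend $K_\delta$ as
$k_\delta(x)\varrho(t)$ for $1/2\le t\le9$ and as zero elsewhere. On the traps
it is constant along the characteristics. Hence \eqref{eq:transport} holds
everywhere for the family $N(\delta,\chi_0,c_\delta)$, where
$$
c_\delta(t,x)=-\varrho'(t)\int_{\delta_0}^{\delta}k_s(x)\,ds .
$$

Next we change the cut-off. Let $e(t,x)$ be the sum over both signs of the
functions $\big((\chi-\chi_0)g\big)(t-5,x-x_\pm)$. It is smooth, because
$\chi=\chi_0$ near the origin. Put $\tilde c(t,x)=\varrho'(t)\int e(t',x)\,dt'$.
Then $e+\tilde c$ has zero integral in $t$, and so equals $-\p_tK$ for a smooth
function $K(t,x)$. The time-one map of $\zeta(y)K$ sends
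$N(\delta,\chi_0,c_\delta)$ to $N(\delta,\chi,c_\delta+\tilde c)$.

Both $|c_\delta|$ and $|\tilde c|$ are bounded by $\delta_0$ times a constant
depending only on $h$ and $\varrho$. We choose $\delta_0$ so that each is at
most $1/8$.
\end{proof}

For a compact set $Y\subset X_0$ and a diffeomorphism $\Phi$ of $W$, define the
compact set of \emph{coincidences}
$$
\Cc(Y,\Phi)=\big\{z\in Y\times\T^2 \ \big|\ \Phi(z)\in Y\times\T^2,\
x(\Phi(z))=x(z),\ v(\Phi(z))=v(z)\big\}.
$$
For $N=N(\delta,\chi,c)$, both $x$ and $v$ are first integrals on
$N\times\T^2$. Therefore every leafwise intersection of $\Phi$ on $N\times\T^2$
belongs to $\Cc(N,\Phi)$. The main step in the proof of Theorem \ref{thm:main}
is the following.

\begin{Proposition}
\label{prop:maps}
For every $\eps>0$ there exist $\delta\in(0,\delta_0]$, $\lambda\in(0,1)$, and a
Hamiltonian $F$ on $W$ with $\|F\|_{C^0}<\eps$, such that $\Phi=\varphi_F$ has
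the following properties.
\begin{itemize}
\item[\rm($\Phi$1)] Let $N=N(\delta,\chi,c)$ for any $\chi$ and $c$. If both $z$
and $\Phi(z)$ are in $N\times\T^2$, then both lie over $X_1$ and
$u(\Phi(z))=u(z)$.
\item[\rm($\Phi$2)] Every $z\in\Cc(N_\delta,\Phi)$ satisfies one of the
following two conditions:
\begin{itemize}
\item[\rm(a)] $\hat t(z)\in(-3,-1/2)$, $\hat t(\Phi(z))\in(1/2,3)$, and
$\theta(\Phi(z))=\theta(z)-\lambda\sin x(z)$;
\item[\rm(b)] $\hat t(z)\in(-4,4)$, $\hat t(\Phi(z))\in(5,7)$, and
$x(z)\in\{x_+,x_-\}$.
\end{itemize}
\end{itemize}
\end{Proposition}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:coiso}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a trap cut-off $\chi_0$ and set
$$
M=N(\delta_0,\chi_0,0)\times\T^2\subset W .
$$
By Lemma \ref{lemma:stable}, $M$ is a five-torus. Its characteristics are
lifts of those of $N(\delta_0,\chi_0,0)$, so the pull-back of $\alpha$
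satisfies (i).

Given $\eps>0$, take $\delta$, $\lambda$, $F$ and $\Phi$ from Proposition
\ref{prop:maps}. We claim that, if the support of the trap cut-off $\chi$ is
sufficiently small, then
\begin{equation}
\label{eq:incl}
\Cc\big(N(\delta,\chi,c),\Phi\big)\subset\Cc(N_\delta,\Phi)\quad\text{for all }c.
\end{equation}
Otherwise there are points $z_i$ violating \eqref{eq:incl} for cut-offs whose
supports shrink to the origin. By ($\Phi$1), $z_i$ and $\Phi(z_i)$ lie over
$X_1$, where $N(\delta,\chi,c)$ differs from $N_\delta$ only in the traps. So
one of these two points lies over a trap. The traps shrink to $\gamma_\pm$.
Hence a limit point $z$ of the sequence $z_i$ is in $\Cc(N_\delta,\Phi)$, and
$\hat t=5$ at $z$ or at $\Phi(z)$. This contradicts ($\Phi$2).

Fix such a $\chi$, take $c$ from Lemma \ref{lemma:equiv}, and let
$N=N(\delta,\chi,c)$. Suppose that a characteristic arc $\Gamma$ in
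$N\times\T^2$ joins a point $z$ to $\Phi(z)$. By ($\Phi$1) both ends lie over
$X_1$. A real lift of $\hat t$ is monotone along $\Gamma$ and runs from
$\hat t(z)\in(-7,7)$ to $\hat t(\Phi(z))+20m$, where
$\hat t(\Phi(z))\in(-7,7)$ and $m\in\Z$. By \eqref{eq:lift}, $u$ changes along
$\Gamma$ by $\int_\Gamma\beta=m$. Now ($\Phi$1) gives $m\in2\pi\Z$, and so
$m=0$. Thus $\hat t$ runs monotonically from $\hat t(z)$ to $\hat t(\Phi(z))$
within $(-7,7)$.

By \eqref{eq:incl}, $z$ satisfies (a) or (b). In case (a), the angle $\theta$
changes along $\Gamma$ by $\tau(x)$. Hence $\tau(x)+\lambda\sin x\in2\pi\Z$,
contrary to \eqref{eq:free}. In case (b), $\Gamma$ crosses $\hat t=5$ on the
level $x=x_\pm$. By (N2) it then meets the closed characteristic lying over
$\gamma_\pm$, and must be contained in it. This is impossible, since
$\hat t(z)\ne5$. Therefore $\Phi$ has no leafwise intersections on
$N\times\T^2$.

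By Lemma \ref{lemma:equiv} and \eqref{eq:xi}, there is a Hamiltonian
diffeomorphism $\eta$ of $W$ with $\eta(M)=N\times\T^2$. The map
$\eta^{-1}\Phi\eta$ has no leafwise intersections on $M$. It is generated by
$F\circ\eta$, and $\|F\circ\eta\|_{C^0}<\eps$. It remains to take $\eps=1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coiso}]
Consider
$$
M\times(S^1)^{d-1}\times\T^{2(n-d-2)}\subset
W\times(\T^2)^{d-1}\times\T^{2(n-d-2)},
$$
where $S^1\subset\T^2$ is a meridian. This coisotropic torus is stabilized by
$\alpha$ and the angular forms on the circles. Its characteristic foliation is
therefore totally geodesic for some metric, \cite{Us1}. A leafwise intersection
of $\varphi_{F_k}\times\mathrm{id}$ would project to a leafwise intersection of
$\varphi_{F_k}$ on $M$.
\end{proof}

\begin{Remark}[Tameness]
The only closed characteristics of $M$ are the circles
$\gamma_\pm\times\{(u,v)\}$, since any other would go around the $t$-circle and
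change $u$ by a non-zero integer. These circles are homologically non-trivial
in $M$. In $W$, however, they bound disks of zero area, formed by a cylinder in
$\{y=0,\ x=x_\pm\}$ and the disk $\{p=0,\ |q|\le2\}\subset U_\pm$. Thus the
period of a closed characteristic is not controlled by the area it bounds. Such
control is the tameness condition used in the Rabinowitz Floer theory of stable
hypersurfaces, \cite{CFP}.
\end{Remark}

\section{Proof of Proposition \ref{prop:maps}}
\label{sec:maps}

We begin with a local lemma. Consider $\R^6=T^*\R^2\times\R^2$ with coordinates
$(z,u,v)$, where $z=(q,p)$, and the form $dp\wedge dq+dv\wedge du$. Let
$\Lambda=\{p=0,\ v=0\}$. Call a symplectic embedding $\Phi$ of a tube around the
$v$-axis into $\R^6$ \emph{admissible} if
$$
\Phi(0)=0,\qquad u\circ\Phi=u,\qquad \Phi(\Lambda)\text{ is transverse to }
\Lambda\text{ at }0 .
$$
Since $u$ generates the translations in $v$, such a map commutes with them.
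Define a linear symplectic map $E(q,p)=(q',p')$ of $T^*\R^2$ by
$$
q'=(p_1,-p_2),\qquad p'=(-q_1,q_2).
$$
It reverses the angular momentum:
\begin{equation}
\label{eq:reverse}
q'\wedge p'=-q\wedge p .
\end{equation}

\begin{Lemma}
\label{lemma:normal}
Let $\Phi$ be admissible. There is a Hamiltonian, independent of $v$,
arbitrarily $C^0$-small and supported in an arbitrarily thin tube around the
$v$-axis, whose time-one map $\Psi$ satisfies
$\Phi\Psi(\Lambda)\cap\Lambda=\Phi(\Lambda)\cap\Lambda$ and
\begin{equation}
\label{eq:normal}
\Phi\Psi(z,u,v)=(Ez,\,u,\,v+\kappa u)
\end{equation}
near the $v$-axis, where $\kappa=1$ or $\kappa=-1$.
\end{Lemma}

\begin{proof}
We first join $\Phi$ to one of the maps \eqref{eq:normal} by a path of
admissible maps. The rescalings $w\mapsto s^{-1}\Phi(sw)$ join $\Phi$ to its
linearization. A linear symplectic map preserving $u$ has the form
$$
(z,u,v)\mapsto\big(Az+u\mathbf w,\ u,\ v+\ell(z)+\kappa u\big),\qquad
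\ell(z)=(dp\wedge dq)(\mathbf w,Az),
$$
with arbitrary $A\in\operatorname{Sp}(4)$, $\mathbf w\in\R^4$ and $\kappa\in\R$.
Let $A_{pq}$ be the block of $A$ which sends $q$ to $p'$, let $\mathbf w_p$ be
the $p$-component of $\mathbf w$, and let $\ell_q=\ell|_{p=0}$. The map is
admissible if and only if
$$
\det\begin{pmatrix}A_{pq}&\mathbf w_p\\ \ell_q&\kappa\end{pmatrix}\ne0 .
$$
After a small deformation $A_{pq}$ is invertible, and then this determinant
equals $(\kappa-\ell_qA_{pq}^{-1}\mathbf w_p)\det A_{pq}$. We can thus shrink
$\mathbf w$ to zero, changing $\kappa$ so that the determinant stays constant.

The admissible maps with $\mathbf w=0$ fall into four classes according to the
signs of $(\det A_{pq},\kappa)$. Each class is connected. Indeed, the symplectic
matrices with $\det A_{pq}\ne0$ correspond to quadratic generating functions of
$(p,p')$ with non-degenerate mixed part, and form a space diffeomorphic to
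$\operatorname{GL}(2,\R)\times\R^6$. Furthermore, for any non-degenerate
quadratic form $Q(q,u)$, the shear
$$
(q,p,u,v)\mapsto(q,\ p+\p_qQ,\ u,\ v+\p_uQ)
$$
is admissible. A rotation of the $(q_1,u)$-plane joins the form
$q_1^2\pm q_2^2-u^2$ to $-q_1^2\pm q_2^2+u^2$, and so joins the class $(\pm,-)$
to the class $(\mp,+)$. Hence every class is joined to one with
$\det A_{pq}<0$. As $\det E_{pq}=-1$, each of the latter two classes contains a
map \eqref{eq:normal}.

Let $\Phi_s$, $s\in[0,1]$, be the resulting path, smoothly parametrized and
defined on a common tube. For fixed $r$, the isotopy
$s\mapsto\Phi_r^{-1}\Phi_s$ preserves $u$ and fixes the origin. It is therefore
generated by a Hamiltonian $H_{r,s}(z,u)$ which vanishes at the origin together
with its differential. Multiply this Hamiltonian by $\zeta(|(z,u)|/\nu)$ with
small $\nu>0$. The product is $O(\nu^2)$, and its Hamiltonian vector field is
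bounded by $C_1|(z,u)|$, where $C_1$ is independent of $r$, $s$ and $\nu$. Its
flow $\Psi_{r,s}$ from time $r$ to time $s\geq r$ satisfies
$$
|\Psi_{r,s}(w)-w|\le\big(e^{C_1(s-r)}-1\big)|w| ,
$$
and $\Phi_r\Psi_{r,s}=\Phi_s$ on a smaller tube. By transversality and
compactness, there is $C_2>0$ such that
$\operatorname{dist}(w,\Phi_r^{-1}(\Lambda))\ge C_2|w|$ for all $r$ and all
small $w\in\Lambda$. Hence, if $e^{C_1(s-r)}-1<C_2$ and $\nu$ is small, the
origin is the only point of $\Lambda$ in the tube of radius $\nu$ which
$\Phi_r\Psi_{r,s}$ sends to $\Lambda$.

Divide $[0,1]$ into finitely many intervals this short. Perform the
corresponding modifications one after another, each inside the tube on which the
previous one has produced $\Phi_r$. Their composition is the required map $\Psi$.
\end{proof}

Let us turn to the proposition. Call a Hamiltonian on $W$ \emph{local} if it is
independent of $v$ and compactly supported in $X_1\times\T^2$. We use the same
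word for its time-one map. By \eqref{eq:xi}, local maps preserve $u$ and commute
with the translations in $v$. The map $\Phi$ will be a finite product of maps
generated by Hamiltonians whose $C^0$-norms can be chosen, one after another, as
small as we wish. Such a product is generated by a Hamiltonian whose norm is at
most the sum of these norms, so the bound $\|F\|_{C^0}<\eps$ needs no further
comment. We repeatedly use the standard fact that a Hamiltonian vanishing on a
submanifold becomes $C^0$-small when it is cut off close to the submanifold; cf.\
\cite{Us2}.

\subsection*{Step 1: The initial map}
Let $\rho(t)$ be supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. Choose
$f_0\colon\R/20\Z\to\R$ with $f_0'>\max|\rho'|$ outside $(-2,-1)$, and set
$$
f=f_0(t)+\cos x+\rho(t)\cos u .
$$
Then $\p_tf$ vanishes only where $t\in(-2,-1)$. Let $B$ be the time-one map of
the Hamiltonian $\lambda\zeta(y)f$, which is supported in $C\times\T^2$. For
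small $\lambda>0$, formula \eqref{eq:xi} shows that on $\{|y|\le1/3\}$
\begin{equation}
\label{eq:B}
B(t,y,\theta,x,u,v)=\big(t,\ y-\lambda\p_tf,\ \theta-\lambda\sin x,\ x,\ u,\
v+\lambda\rho(t)\sin u\big).
\end{equation}

Any map $\Phi=\Psi'B\Psi$ with local $\Psi$ and $\Psi'$ satisfies ($\Phi$1), for
every $\delta$. Indeed, outside $X_1$ the hypersurface $N$ is a graph
$y=c(t,x)$. Over this graph $\Phi^{\pm1}=B^{\pm1}$, and these maps change $y$
but neither $t$ nor $x$. So they move every point over $N\setminus X_1$ off
$N\times\T^2$. Moreover, for small $\lambda$, the trajectories of
$\lambda\zeta(y)f$ starting over $X_1$ do not reach $\supp\beta$ in unit time.
Hence $B$, and with it $\Phi$, preserves $u$ on $X_1\times\T^2$. All maps below
have the form $\Psi'B\Psi$, and it remains to arrange ($\Phi$2).

Let $\Psi_0$ be the time-one map of the local Hamiltonian
$3\rho(t)\,y\,\zeta(y/\lambda)$. It preserves $\theta$, $x$, $u$, $v$ and the set
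$\{y=0\}$, on which it is the time-one map of $3\rho(t)\p_t$. Set
$\Phi_0=\Psi_0B$.

\subsection*{Step 2: Coincidences for infinitely thin handles}
As $\delta\to0$, the hypersurfaces $N_\delta$ enter every neighborhood of
$$
Y=\Nf\cup D_+\cup D_-,\qquad\text{where } D_\pm=\{p=0,\ |q|\le2\}\subset U_\pm .
$$
Call $z\in\Cc(Y,\Phi_0)$ \emph{flat} if both $z$ and $\Phi_0(z)$ lie over $\Nf$.
By \eqref{eq:B}, the flat coincidences form the set
$$
\Cc_0=\{y=0,\ \p_tf=0,\ \sin u=0\}.
$$
On $\Cc_0$ we have $t\in(-2,-1)$ and $t\circ\Phi_0\in(1,2)$, and near $\Cc_0$
\begin{equation}
\label{eq:theta}
\theta\circ\Phi_0=\theta-\lambda\sin x .
\end{equation}
Since $\Cc_0$ and its image stay away from $D_\pm\times\T^2$, the set
$\Cc'=\Cc(Y,\Phi_0)\setminus\Cc_0$ is compact. Neither $\Cc'$ nor its image has
points over $\Nf\cap\{t\notin(-4,4)\}$, because $\Phi_0^{\pm1}=B^{\pm1}$ moves
such points off $Y\times\T^2$. Choose neighborhoods $O'\Subset O$ of $\Cc'$,
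invariant under the translations in $v$, such that $O$ and $\Phi_0(O)$ still have
no such points and $\overline O$ is a compact subset of
$(X_1\times\T^2)\setminus\Cc_0$.

The set $L=Y\cap\{x=x_+\text{ or }x=x_-\}$ is the union of the disks $D_\pm$ and
the tori $\{y=0,\ x=x_\pm\}$. It is a Lagrangian surface, smooth away from the
circles $\p D_\pm$. Put $\hat L=L\times\{v=0\}\subset W$, so that
$\dim\hat L=3$. Since $x=x_\pm$ on $D_\pm$, every non-flat coincidence of a map
$\Phi$ is, up to a translation in $v$, a point of
$\hat L\cap\Phi^{-1}(\hat L)$.

We replace $\Phi_0$ by $\Phi_1=\Phi_0\Psi$, where $\Psi$ is generated by a
$C^\infty$-small local Hamiltonian supported in $O$. By compactness,
$\Cc(Y,\Phi_1)$ consists of $\Cc_0$ and some non-flat coincidences in $O'$. There
are finitely many local Hamiltonians supported in $O$ whose vector fields span
$\ker du$ at every point of $\overline{O'}$, and $\p_u$ is tangent to every
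stratum of $\hat L$. By the parametric transversality theorem, we can therefore
assume that, over $O'$, the map $\Phi_1$ restricted to any stratum of $\hat L$ is
transverse to every stratum of $\hat L$. The strata lying over $\p D_\pm$ are
two-dimensional, and so take no part in the intersections. It follows that
\begin{equation}
\label{eq:circles}
\Cc(Y,\Phi_1)=\Cc_0\cup\bigcup_{j}\,\{z_j\}\times\{u_j\}\times S^1 .
\end{equation}
Here the union is finite, $\Phi_1(z_j,u_j,v)=(z_j',u_j,v)$, the points $z_j$ and
$z_j'$ are smooth points of $L$, and $\Phi_1(\hat L)$ is transverse to $\hat L$
at $(z_j',u_j,0)$. At least one of $z_j$, $z_j'$ is in the interior of a disk
$D_\pm$. The other one is either in the interior of the same disk or in
$\Nf\cap\{|t|<4,\ x=x_\pm\}$.

We may also assume that the values $u_j$ are distinct and different from $0$ and
$\pi$. Indeed, for small $s$ the points $(z_j,u_j+s,0)$ and
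$\Phi_1^{-1}(z_j',u_j+s,0)$ are $O(s)$-close and have the same $u$-coordinate. A
$C^\infty$-small local map supported near the $j$th circle sends the first point
to the second. Precomposing with it replaces $u_j$ by $u_j+s$ and, by
transversality, creates no other coincidences.

\subsection*{Step 3: Moving the coincidences to the centers}
Let $V$ be a compactly supported vector field on $\{|q|<2\}$, and consider the
local Hamiltonian
$$
\zeta(|p|/\nu)\,\zeta\big((u-u_j)/\nu\big)\,p\cdot V(q)
$$
on $U_\pm\times\T^2$. It is $O(\nu)$ and vanishes near $\Nf\times\T^2$. Its flow
preserves each disk $D_\pm\times\{(u,v)\}$, and for $u=u_j$ acts on this disk as
the flow of $V$. In particular, it preserves $Y\times\T^2$, the set $\hat L$, and
the restrictions of $x$, $u$ and $v$ to $Y\times\T^2$. For small $\nu$, the
supports of these Hamiltonians for different $j$ are disjoint.

Composing $\Phi_1$ on the right and on the left with such maps, we keep all the
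properties from Step 2 and achieve in addition that \emph{each of the points
$z_j$, $z_j'$ which lies in a disk $D_\pm$ is its center}.

\subsection*{Step 4: The normal form}
Choose Darboux coordinates $(q,p)$ centered at $z_j$ as follows. If $z_j$ is the
center of $D_\pm$, take the coordinates of $U_\pm$, so that $x-x_\pm=q\wedge p$.
If $z_j\in\Nf$, take
$$
q=\big(\theta-\theta(z_j),\ t-t(z_j)\big),\qquad p=(x-x_\pm,\ y),
$$
so that $x-x_\pm=p_1$ and $\Nf=\{p_2=0\}$. Choose coordinates $(q',p')$ at $z_j'$
in the same way. In all these charts $L$ is the zero section. With $u-u_j$ in
place of $u$, the map $\Phi_1$ is thus admissible near the $j$th circle.

Apply Lemma \ref{lemma:normal} near each of the circles, and denote the resulting
map by $\Phi_2$. Since $z_j$ or $z_j'$ is a center, all coincidences near the
$j$th circle are non-flat, and so come from $\hat L\cap\Phi_2^{-1}(\hat L)$. By
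the lemma no new ones appear. Hence $\Cc(Y,\Phi_2)$ is still given by
\eqref{eq:circles}. Also, $\Phi_2=\Phi_0$ near $\Cc_0$, and near the $j$th circle
the $X$-component of $\Phi_2$ is $(q',p')=E(q,p)$.

By compactness, for sufficiently small $\delta$ the set $\Cc(N_\delta,\Phi_2)$ is
contained in any prescribed neighborhood of $\Cc(Y,\Phi_2)$. Moreover, $N_\delta$
coincides with $\Nf$ on fixed neighborhoods of those points $z_j$, $z_j'$ which
lie in $\Nf$, because these points are not in $\p D_\pm$. We fix such a $\delta$.
The points of $\Cc(N_\delta,\Phi_2)$ near $\Cc_0$ then satisfy (a), by
\eqref{eq:theta}, and have $u$ close to $0$ or $\pi$.

Consider a point of $\Cc(N_\delta,\Phi_2)$ near the $j$th circle. It has $u$
close to $u_j$, and $|\hat t|<4$ both at this point and at its image. We claim
that $x=x_\pm$ at this point. There are three cases, and in each of them we
combine the equation $x\circ\Phi_2=x$ with \eqref{eq:reverse}.
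\begin{itemize}
\item Both $z_j$ and $z_j'$ are centers. Then
$q\wedge p=q'\wedge p'=-q\wedge p$, and so $q\wedge p=0$.
\item The point $z_j$ is in $\Nf$ and $z_j'$ is a center. Then $p_2=0$ and
$p_1=q'\wedge p'=-q\wedge p=q_2p_1$. As $|q_2|<1$, we get $p_1=0$.
\item The point $z_j$ is a center and $z_j'$ is in $\Nf$. Then $p_2'=0$ and
$p_1'=q\wedge p=-q'\wedge p'=q_2'p_1'$. As $|q_2'|<1$, we get $p_1'=0$.
\end{itemize}
This proves the claim.

\subsection*{Step 5: Sliding along the leaves}
It remains to move the images of the latter coincidences past $t=5$. The
hypersurface $N_\delta$ has no traps. By (N1), it has a defining function $G$ on
a tubular neighborhood such that $d\hat t(\xi_G)=1$ on $N_\delta$. Extend
$\hat t$ smoothly to this neighborhood. Let $m_1(t)$ be a function supported in
$(-5,7)$ such that the time-one map of $m_1(t)\p_t$ sends $[-4,4]$ into $(5,7)$.
Let $m_2(u)$ be equal to $1$ near all the points $u_j$ and to $0$ near $0$ and
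$\pi$. We may assume that $m_2$ was chosen before $\delta$. Then $m_2=0$ at the
coincidences near $\Cc_0$, and $m_2=1$ at all the others.

For small $\nu$, the Hamiltonian
$$
G\,\zeta(G/\nu)\,m_1(\hat t)\,m_2(u)
$$
is local and $O(\nu)$. By \eqref{eq:xi}, its vector field along
$N_\delta\times\T^2$ is $m_1(\hat t)m_2(u)\,\xi_G$. Its time-one map $\Psi_1$
therefore preserves $N_\delta\times\T^2$ and the restrictions of $x$, $u$ and $v$
to it.

Set $\Phi=\Psi_1\Phi_2$. Then $\Cc(N_\delta,\Phi)=\Cc(N_\delta,\Phi_2)$. The
images of the coincidences near $\Cc_0$ have not moved, so these coincidences
still satisfy (a). The images of all the others now have $\hat t\in(5,7)$, and by
Step 4 these coincidences satisfy (b). This proves ($\Phi$2), and with it
Proposition \ref{prop:maps}. \hfill$\qed$

\begin{thebibliography}{Gom}

\bibitem[AF]{AF} P. Albers, U. Frauenfelder, Leaf-wise intersections and
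Rabinowitz Floer homology, \emph{J. Topol. Anal.} \textbf{2} (2010), 77--98.

\bibitem[Ba]{Ba} A. Banyaga, On fixed points of symplectic maps,
\emph{Invent. Math.} \textbf{56} (1980), 215--229.

\bibitem[Bo]{Bo} P. Bolle, A contact condition for $p$-codimensional
submanifolds of a symplectic manifold ($2\le p\le n$), \emph{Math. Z.}
\textbf{227} (1998), 211--230.

\bibitem[Ch]{Ch} Yu.V. Chekanov, Invariant Finsler metrics on the space of
Lagrangian embeddings, \emph{Math. Z.} \textbf{234} (2000), 605--619.

\bibitem[Ci]{Ci} K. Cieliebak, Symplectic boundaries: creating and destroying
closed characteristics, \emph{Geom. Funct. Anal.} \textbf{7} (1997), 269--321.

\bibitem[CFP]{CFP} K. Cieliebak, U. Frauenfelder, G.P. Paternain, Symplectic
topology of Ma\~n\'e's critical values, \emph{Geom. Topol.} \textbf{14} (2010),
1765--1870.

\bibitem[EH]{EH} I. Ekeland, H. Hofer, Two symplectic fixed-point theorems with
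applications to Hamiltonian dynamics, \emph{J. Math. Pures Appl.} \textbf{68}
(1989), 467--489.

\bibitem[Gi]{Gi} V.L. Ginzburg, Coisotropic intersections, \emph{Duke Math. J.}
\textbf{140} (2007), 111--163.

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Fragility and persistence of
leafwise intersections, \emph{Math. Z.} \textbf{280} (2015), 989--1004;
arXiv:1409.7746.

\bibitem[Gom]{Gom} R.E. Gompf, A new construction of symplectic manifolds,
\emph{Ann. of Math.} \textbf{142} (1995), 527--595.

\bibitem[Got]{Got} M.J. Gotay, On coisotropic imbeddings of presymplectic
manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{84} (1982), 111--114.

\bibitem[G\"u]{Gu} B.Z. G\"urel, Leafwise coisotropic intersections,
\emph{Int. Math. Res. Not.} (2010), 914--931.

\bibitem[Ho]{Ho} H. Hofer, On the topological properties of symplectic maps,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 25--38.

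\bibitem[HZ]{HZ} H. Hofer, E. Zehnder, \emph{Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem[Ka1]{Ka1} J. Kang, Existence of leafwise intersection points in the
unrestricted case, \emph{Israel J. Math.} \textbf{190} (2012), 111--134.

\bibitem[Ka2]{Ka2} J. Kang, Generalized Rabinowitz Floer homology and
coisotropic intersections, \emph{Int. Math. Res. Not.} (2013), 2271--2322.

\bibitem[Me]{Me} W.J. Merry, On the Rabinowitz Floer homology of twisted
cotangent bundles, \emph{Calc. Var. Partial Differential Equations} \textbf{42}
(2011), 355--404.

\bibitem[Mo]{Mo} J. Moser, A fixed point theorem in symplectic geometry,
\emph{Acta Math.} \textbf{141} (1978), 17--34.

\bibitem[Se]{Se} P. Seidel, A long exact sequence for symplectic Floer
cohomology, \emph{Topology} \textbf{42} (2003), 1003--1063.

\bibitem[Us1]{Us1} M. Usher, Boundary depth in Floer theory and its
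applications to Hamiltonian dynamics and coisotropic submanifolds,
\emph{Israel J. Math.} \textbf{184} (2011), 1--57.

\bibitem[Us2]{Us2} M. Usher, Submanifolds and the Hofer norm,
\emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1571--1616.

\bibitem[We]{We} A. Weinstein, Contact surgery and symplectic handlebodies,
\emph{Hokkaido Math. J.} \textbf{20} (1991), 241--251.

\bibitem[Ze]{Ze} E. Zehnder, Remarks on periodic solutions on hypersurfaces, in
\emph{Periodic Solutions of Hamiltonian Systems and Related Topics}, Reidel,
Dordrecht, 1987, 267--279.

\bibitem[Zi1]{Zi1} F. Ziltener, Coisotropic submanifolds, leaf-wise fixed
points, and presymplectic embeddings, \emph{J. Symplectic Geom.} \textbf{8}
(2010), 95--118.

\bibitem[Zi2]{Zi2} F. Ziltener, Leafwise fixed points for $C^0$-small
Hamiltonian flows, \emph{Int. Math. Res. Not.} (2019), 2411--2452.

\end{thebibliography}

\end{document}
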